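\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\DDD}{\mathfrak{D}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\RRR}{\mathbf{R}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\lis}{\mathrm{lis}}
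\newcommand{\sign}{\mathrm{sign}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\Hilb}{\mathrm{Hilb}}

\begin{document}

\title{Bump monomials, forbidden boards, and orbit harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $\cZ$ of $n \times n$ permutation matrices over a field $\F$ has a graded orbit harmonics ring $\RRR(\cZ)$. Li, Liu, and Rhoades described this ring in characteristic zero when $\cZ$ consists of the derangements, or of the permutations avoiding a rook placement, and they made two conjectures. We prove the first over every field: the bump monomials of patience sorting form a basis of the derangement ring. In characteristic zero we extend their presentation and resolution to an arbitrary forbidden board $\BBB$ in all degrees below $n-h$, where $h$ is the largest number of cells of $\BBB$ in the union of the row and column of a cell of $\BBB$. This range is optimal. The second conjecture proposes a presentation for every board in all degrees. We prove it for disjoint unions of Ferrers boards, for complements of skew shapes, and for the m\'enage board, and we disprove it in general.
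\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

Regard a permutation $w \in \symm_n$ of $[n] := \{1,\dots,n\}$ as the matrix with ones in the cells $(w(j),j)$. A {\em board} is a subset $\BBB \subseteq [n] \times [n]$, and $\symm_n(\BBB)$ denotes the set of permutations with no one in a cell of $\BBB$. The diagonal board gives the set $\DDD_n$ of {\em derangements}. This paper is about polynomial functions on such sets, filtered by degree.

Let $\F$ be a field and let $S := \F[x_{i,j} : 1 \leq i,j \leq n]$. For $\cZ \subseteq \symm_n$, let $\II(\cZ) \subseteq S$ be the vanishing ideal, and let $\gr \II(\cZ)$ be the ideal generated by the top-degree components of its nonzero elements. The {\em orbit harmonics ring}
\[
\RRR(\cZ) := S/\gr \II(\cZ)
\]
is a graded algebra of dimension $|\cZ|$. Let $I_n \subseteq S$ be generated by the row sums and column sums of the matrix $(x_{i,j})$, together with all products of two variables (possibly equal) from a common row or column. Write $\lis(u)$ for the maximal length of an increasing subsequence of a word $u$, and let $a_{n,k}$ be the number of $w \in \symm_n$ with $\lis(w) = k$.

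\begin{theorem}
\label{thm:rhoades}
{\em (Rhoades \cite{Rhoades})} Over any field, $\gr \II(\symm_n) = I_n$ and $\dim \RRR(\symm_n)_d = a_{n,n-d}$.
\end{theorem}

A {\em rook placement} is a set $\cR$ of cells in distinct rows and distinct columns. We put $x_\cR := \prod_{(i,j) \in \cR} x_{i,j}$, and for a board $\BBB$ we put
\[
I_\BBB := I_n + (x_{i,j} : (i,j) \in \BBB).
\]
The {\em Foata transformation} $\Psi(w)$ is the word obtained by listing the cycles of $w$ by decreasing minima, each starting from its minimum, and concatenating them. Our starting point is the following result.

\begin{theorem}
\label{thm:LLR}
{\em (Li--Liu--Rhoades \cite{LLR})} Let $\F$ have characteristic zero and let $n \geq 2$. If $\BBB$ is a rook placement, then $\gr \II(\symm_n(\BBB)) = I_\BBB$. The ring $\RRR(\DDD_n)$ has Hilbert series $\sum_{w \in \DDD_n} q^{n - \lis(\Psi(w))}$, and it has an $\symm_n$-equivariant resolution whose $j$th term is a sum of $\binom{n}{j}$ copies of $\RRR(\symm_{n-j})$.
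\end{theorem}

Two conjectures in \cite{LLR} go beyond this theorem. The first involves {\em patience sorting}. The letters of a word are dealt onto piles from left to right. A letter $a$ goes on the leftmost pile whose top letter $c$ exceeds $a$, and we then say that $a$ {\em bumps} $c$. If there is no such pile, $a$ starts a new pile on the right. The {\em bump monomial} of $w \in \symm_n$ is\footnote{This is the definition in \cite[Section 6]{LLR}. The worked example there lists the two letters of each bump in the opposite order.}
\begin{equation}
\label{eq:bump}
\bb(w) := \prod_{a \text{ bumps } c \text{ in } \Psi(w)} x_{w(a),c}.
\end{equation}
For instance, $w = (3,5)(1,4,6,2)$ has $\Psi(w) = [3,5,1,4,6,2]$. Here $1$ bumps $3$, then $4$ bumps $5$, then $2$ bumps $4$, so $\bb(w) = x_{4,3}\,x_{6,5}\,x_{1,4}$.

\begin{conjecture}
\label{conj:basis}
{\em \cite[Conjecture 6.1]{LLR}} The monomials $\bb(w)$ for $w \in \DDD_n$ descend to a basis of $\RRR(\DDD_n)$.
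\end{conjecture}

The second conjecture concerns all boards. Let $J_\BBB$ be generated by $I_n$ and the monomials $x_\cR$ for which $\cR$ does not extend to an element of $\symm_n(\BBB)$. Clearly $I_\BBB \subseteq J_\BBB \subseteq \gr \II(\symm_n(\BBB))$.

\begin{conjecture}
\label{conj:board}
{\em \cite[after Problem 4.3]{LLR}} Every board satisfies $\gr \II(\symm_n(\BBB)) = J_\BBB$.
\end{conjecture}

We settle both conjectures and extend Theorem~\ref{thm:LLR} in the following ways.
\begin{enumerate}
\item Conjecture~\ref{conj:basis} is true over every field (Theorem~\ref{thm:basis}). Bump monomials also give a basis for any locus defined by a downward closed condition on the set of fixed points, such as having at most $r$ of them. We find the defining ideals of these loci in Theorem~\ref{thm:fixed-presentation}. In particular, the presentation and Hilbert series of $\RRR(\DDD_n)$ hold in every characteristic.

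\item For a nonempty board $\BBB$, let $h(\BBB)$ be the maximum, over $\alpha \in \BBB$, of the number of cells of $\BBB$ that share a row or a column with $\alpha$, including $\alpha$ itself. In characteristic zero and in all degrees $d < n - h(\BBB)$, we prove that $\gr \II(\symm_n(\BBB))$ agrees with $I_\BBB$ and we resolve $\RRR(\symm_n(\BBB))$ equivariantly (Theorem~\ref{thm:resolution}). This gives
\begin{equation}
\label{eq:rook-formula}
\dim \RRR(\symm_n(\BBB))_d = \sum_{j \geq 0} (-1)^j \, r_j(\BBB) \, a_{n-j,n-d},
\end{equation}
where $r_j(\BBB)$ counts the rook placements of size $j$ in $\BBB$. Rook placements are the case $h(\BBB) = 1$. For every larger value of $h(\BBB)$, the range of degrees is optimal (Proposition~\ref{prop:sharp}).

\item In characteristic zero, Conjecture~\ref{conj:board} holds for complements of skew shapes (Theorem~\ref{thm:corner}), for the m\'enage board (Theorem~\ref{thm:menage}), and for all disjoint unions of Ferrers boards. The last case comes from Theorem~\ref{thm:disjoint}, which reduces the computation of $\gr \II(\symm_n(\BBB))$ to connected boards.

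\item Conjecture~\ref{conj:board} is false. Theorem~\ref{thm:counterexample} gives a board with $n = 16$ for which $\gr \II(\symm_n(\BBB))$ is not the sum of $I_n$ and any monomial ideal.
\end{enumerate}

The proofs in \cite{LLR} use an averaging operator and mapping cones. Ours use signed sums over permutations that respect a coloring of the rows and columns. These sums are the coordinates of invariant tensors for $GL_k$. The link between such tensors and monotone subsequences is due to Baik--Rains \cite{BR}; see also \cite{RSS, BDM}, and \cite{Khoroshkin} for a recent treatment involving Ferrers boards. Lemma~\ref{lem:m-basis} adapts the straightening argument of that literature to the Foata transformation. Benkart--Doty \cite{BD} and Manivel \cite{Manivel} related derangements to invariants of traceless matrices, which motivates Definition~\ref{def:eta}. We prove exactness by the positivity of a Laplacian, in the manner of Garland \cite{Garland}. See \cite{FH} for Laplacians of chessboard complexes, and \cite{Goncharov} for the contraction operators attached to a full rectangle.

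{\bf Section~\ref{sec:Background}} collects the background we need. {\bf Section~\ref{sec:Colorings}} constructs functionals that pair triangularly with bump monomials, and {\bf Section~\ref{sec:Bases}} derives bases and presentations over any field. {\bf Section~\ref{sec:Boards}} treats arbitrary boards in characteristic zero. The counterexample is in {\bf Section~\ref{sec:Counterexample}}, and {\bf Section~\ref{sec:Conclusion}} describes what remains open.

\section{Background}
\label{sec:Background}

\subsection{Combinatorics}
Let $u = [u_1,\dots,u_n]$ be an arrangement of $[n]$ and apply patience sorting to it. The final number of piles is $\lis(u)$ \cite{Hammersley}. Let $T_p$ be the set of top letters after $p$ steps. Let $c_p$ be the letter bumped by $u_p$, with $c_p := \infty$ if $u_p$ starts a pile. The following facts are immediate from the algorithm.
\begin{enumerate}
\item[(P1)] At every step, the top of a pile is its smallest letter, and the tops increase from left to right.
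\item[(P2)] The letter $u_p$ is the largest element of $T_p$ below $c_p$. The set $T_{p-1}$ is obtained from $T_p$ by removing $u_p$ and, if $c_p < \infty$, adding $c_p$.
\item[(P3)] The first pile consists of the left-to-right minima of $u$.
\end{enumerate}

A {\em reading} is a bijection $\Phi$ from $\symm_n$ to the arrangements of $[n]$ with the following property: if $\Phi(w) = [u_1,\dots,u_n]$, then for each $p$ the value $w(u_p)$ depends only on the suffix $[u_{p+1},\dots,u_n]$. One example is $\Phi(w) = [w^{-1}(1),\dots,w^{-1}(n)]$, where $w(u_p) = p$.

The Foata transformation is also a reading. The left-to-right minima of $\Psi(w)$ are the cycle minima of $w$, so with $u_{n+1} := 0$ we have
\[
w(u_p) = \max \big( u_{p+1}, \, \min \{u_1,\dots,u_p\} \big),
\]
and the set $\{u_1,\dots,u_p\}$ is determined by the suffix.

\subsection{Orbit harmonics and filtrations}
Write $\F[\cZ]$ for the space of functions $\cZ \to \F$, and $F_d\F[\cZ]$ for the functions given by polynomials of degree at most $d$. A homogeneous polynomial of degree $d$ lies in $\gr \II(\cZ)$ exactly when it agrees on $\cZ$ with a polynomial of smaller degree. Hence
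\[
\RRR(\cZ)_d = F_d\F[\cZ]/F_{d-1}\F[\cZ].
\]
We abbreviate $F_d := F_d\F[\symm_n]$, which is zero for $d < 0$. The function $x_\cR$ is the indicator of the permutations extending $\cR$. The space $F_d$ is spanned by the $x_\cR$ with $|\cR| \leq d$, and $F_{n-1} = \F[\symm_n]$. If $N(\cZ) \subseteq \F[\symm_n]$ is the space of functions vanishing on $\cZ$, then Theorem~\ref{thm:rhoades} gives
\begin{equation}
\label{eq:ideal-image}
\big(\gr \II(\cZ)/I_n\big)_d = \text{the image of $N(\cZ) \cap F_d$ in $F_d/F_{d-1}$}.
\end{equation}

\subsection{Invariant theory}
This subsection is used only in Section~\ref{sec:Boards}, and here $\F$ has characteristic zero. For $k \geq 1$, let $V = \F^k$ have basis $\vv_1,\dots,\vv_k$ and let $G := GL(V)$. Put
\[
M := V^{\otimes n} \otimes (V^*)^{\otimes n},
\]
with one factor $V$ for each row and one factor $V^*$ for each column. For a rook placement $\cR$, let $\omega_\cR$ be the tensor product over $(i,j) \in \cR$ of the tensors $\sum_a \vv_a \otimes \vv_a^*$, placed in row $i$ and column $j$. In particular, each $w \in \symm_n$ gives a tensor $\omega_w \in M$. We use three classical facts.
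\begin{enumerate}
\item[(T1)] Rational $G$-modules are completely reducible. Thus taking invariants is exact and commutes with sums of submodules \cite{GW}.
\item[(T2)] The tensors $\omega_w$ span $M^G$ \cite{GW}.
\item[(T3)] Let $k = 2$. Place the rows and columns alternately around a circle, and draw $w$ as a set of $n$ chords. The $\omega_w$ whose chords do not cross form a basis of $M^G$ \cite{RTW}.
\end{enumerate}

\section{Colorings, piles, and triangularity}
\label{sec:Colorings}

In this section $\F$ is any field. We attach to each $w \in \symm_n$ a functional on $\F[\symm_n]$ that detects $\bb(w)$ and involves only permutations whose fixed points are fixed by $w$.

\subsection{Colorings}
Let $\rho, \kappa : [n] \to [k]$ be colorings of the rows and of the columns. Define
\[
\epsilon_{\rho,\kappa}(f) := \sum_{v \in \symm_n, \ \rho \circ v = \kappa} \sign(v) \, f(v) \qquad (f \in \F[\symm_n]).
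\]

\begin{lemma}
\label{lem:coloring}
The functional $\epsilon_{\rho,\kappa}$ annihilates $F_{n-k-1}$. If $\cR$ is a rook placement of size $n-k$, then $\epsilon_{\rho,\kappa}(x_\cR) = 0$ unless
\begin{enumerate}
\item $\rho(i) = \kappa(j)$ for all $(i,j) \in \cR$, and
\item $\kappa$ maps the columns unused by $\cR$ bijectively to $[k]$.
\end{enumerate}
If these conditions hold and $\rho$ maps the unused rows bijectively to $[k]$, then $\epsilon_{\rho,\kappa}(x_\cR) = \pm 1$.
\end{lemma}

\begin{proof}
For any rook placement $\cR$, the number $\epsilon_{\rho,\kappa}(x_\cR)$ is the signed count of the extensions $v$ of $\cR$ with $\rho \circ v = \kappa$. There are none unless (1) holds. If two unused columns have the same color, exchanging them pairs off these extensions with opposite signs. Two such columns exist when $|\cR| < n-k$, and also when $|\cR| = n-k$ and (2) fails. In the situation of the last sentence there is exactly one extension.
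\end{proof}

\subsection{Removing fixed points}
Fix $w \in \symm_n$, write $\Psi(w) = [u_1,\dots,u_n]$, and let $k$ be the number of piles of this word. With $T_p$ and $c_p$ as in Section~\ref{sec:Background} and $i_p := w(u_p)$, we have
\[
\bb(w) = \prod_{p \,:\, c_p < \infty} x_{i_p,c_p}.
\]
This is the monomial of a rook placement of size $n-k$. The unused columns form the set $T_n$, and the unused rows are the $i_p$ with $c_p = \infty$.

Let $\kappa(a)$ be the number of the pile containing $a$, counted from the left, and let $\rho := \kappa \circ w^{-1}$. Then $\rho(i_p) = \kappa(u_p)$, and this equals $\kappa(c_p)$ when $c_p < \infty$. Each pile accounts for one unused row and one unused column, so Lemma~\ref{lem:coloring} gives
\begin{equation}
\label{eq:diagonal}
\epsilon_{\rho,\kappa}(\bb(w)) = \pm 1.
\end{equation}
However, $\epsilon_{\rho,\kappa}$ may involve permutations with fixed points in the set
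\[
L := \{ i \in [n] : w(i) \neq i \text{ and } \rho(i) = \kappa(i) \}.
\]

\begin{lemma}
\label{lem:L}
If $i \in L$, then $\kappa(i) \geq 2$. If $i_p \in L$, then $p < n$ and $i_p = u_{p+1}$.
\end{lemma}

\begin{proof}
Suppose $i \in L$ has $\kappa(i) = 1$. Then $i$ and $w^{-1}(i)$ both lie in the first pile, so both are cycle minima by (P3). They lie in the same cycle, which forces $w(i) = i$, a contradiction. Thus no element of $L$ is a cycle minimum, and each $i \in L$ comes immediately after $w^{-1}(i)$ in $\Psi(w)$.
\end{proof}

\begin{definition}
\label{def:eta}
For $U \subseteq L$, obtain $\rho^U$ and $\kappa^U$ from $\rho$ and $\kappa$ by giving color $1$ to row $i$ and to column $i$ for all $i \in U$. Define
\[
\eta_w := \sum_{U \subseteq L} (-1)^{|U|} \, \epsilon_{\rho^U,\kappa^U}.
\]
\end{definition}

For example, $w = (1,3,2)$ has $L = \{2\}$ and $\eta_w(f) = f((1,3,2)) - f((1,2,3))$. The transposition $(1,3)$ occurs in both summands and cancels. Write $\Fix(w)$ for the set of fixed points of $w$.

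\begin{lemma}
\label{lem:support}
The functional $\eta_w$ annihilates $F_{n-k-1}$, and $\eta_w(f)$ depends only on the values $f(v)$ with $\Fix(v) \subseteq \Fix(w)$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:coloring}. For the second, suppose $v(i) = i$ and $w(i) \neq i$. If $i \notin L$, then $\rho^U(i) \neq \kappa^U(i)$ for every $U$, so $f(v)$ occurs in no summand. If $i \in L$, the condition $\rho^U \circ v = \kappa^U$ is unaffected by adding $i$ to $U$ or removing it. The occurrences of $f(v)$ then cancel in pairs.
\end{proof}

\subsection{Triangularity}
Define
\[
\key(w) := \Big( \sum_{t \in T_n} t, \ c_n, \ c_{n-1}, \ \dots, \ c_1 \Big)
\]
and compare keys lexicographically. The next lemma is the main step in the proof of Conjecture~\ref{conj:basis}.

\begin{lemma}
\label{lem:triangular}
Let $w, w' \in \symm_n$ satisfy $\lis(\Psi(w)) = \lis(\Psi(w')) = k$ and $\key(w') \leq \key(w)$. Then $\eta_w(\bb(w')) = \pm 1$ if $w' = w$, and $\eta_w(\bb(w')) = 0$ otherwise.
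\end{lemma}

\begin{proof}
Unprimed symbols refer to $w$ and primed symbols to $w'$. Suppose $U \subseteq L$ satisfies $\epsilon_{\rho^U,\kappa^U}(\bb(w')) \neq 0$. By \eqref{eq:diagonal}, it is enough to show that $w' = w$ and $U = \varnothing$. Lemma~\ref{lem:L} shows that
\begin{equation}
\label{eq:lower}
\kappa^U(a) \leq \kappa(a) \text{ for all $a$, with equality exactly when $a \notin U$}.
\end{equation}
We prove the following statement by descending induction on $p = n, n-1, \dots, 0$.
\begin{quote}
$(*_p)$ \ We have $T'_p = T_p$. For all $q > p$ we have $u'_q = u_q$ and $c'_q = c_q$. For all $q \geq p$ we have $U \cap T_q = \varnothing$.
\end{quote}

Write $T_n = \{t_1 < \cdots < t_k\}$. By Lemma~\ref{lem:coloring} (2) we may write $T'_n = \{s_1,\dots,s_k\}$ with $\kappa^U(s_j) = j$. Then $\kappa(s_j) \geq j$, so (P1) gives $s_j \geq t_{\kappa(s_j)} \geq t_j$. Since $\key(w') \leq \key(w)$, it follows that $s_j = t_j$ for all $j$. Now $\kappa^U(t_j) = j = \kappa(t_j)$, so $t_j \notin U$ by \eqref{eq:lower}. This proves $(*_n)$.

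Assume $(*_p)$ for some $p \geq 1$. Since $\Psi$ is a reading, $i'_p = i_p$. If $i_p$ belonged to $U$, Lemma~\ref{lem:L} would give $i_p = u_{p+1} \in T_{p+1}$, contrary to $(*_p)$. Hence, with $j := \kappa(u_p)$, we have $\rho^U(i_p) = \rho(i_p) = j$.

We claim that $c'_p \geq c_p$. We may assume $c'_p < \infty$. Then $x_{i_p,c'_p}$ divides $\bb(w')$, so Lemma~\ref{lem:coloring} (1) gives
\begin{equation}
\label{eq:color-j}
\kappa^U(c'_p) = j,
\end{equation}
and therefore $\kappa(c'_p) \geq j$. The letter $c'_p$ belongs to $\{u'_1,\dots,u'_p\} = \{u_1,\dots,u_p\}$. It does not belong to $T'_p = T_p$, so it is not $u_p$. Thus, after $p-1$ steps of sorting $\Psi(w)$, the letter $c'_p$ already lies in pile $j$ or in a pile further right. At that moment pile $j$ exists and its top is $c_p$. The claim follows from (P1).

The keys of $w$ and $w'$ agree in all entries before $c_p$, so the claim forces $c'_p = c_p$. By (P2) we get $u'_p = u_p$ and $T'_{p-1} = T_{p-1}$. If $c_p < \infty$, then \eqref{eq:color-j} reads $\kappa^U(c_p) = j = \kappa(c_p)$, so $c_p \notin U$. Hence $U \cap T_{p-1} = \varnothing$, which proves $(*_{p-1})$.

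Finally, $(*_0)$ gives $\Psi(w') = \Psi(w)$. It also gives $U = \varnothing$, because every letter lies in some $T_q$.
\end{proof}

\section{Bases and presentations}
\label{sec:Bases}

The field $\F$ is still arbitrary.

\subsection{The bump basis}
Call $\cZ \subseteq \symm_n$ {\em fixed-point closed} if $w \in \cZ$ and $\Fix(v) \subseteq \Fix(w)$ imply $v \in \cZ$. Examples are $\symm_n$, the set $\DDD_n$, the set $\symm_n(\BBB)$ for any subset $\BBB$ of the diagonal, and the set of permutations with at most $r$ fixed points.

\begin{theorem}
\label{thm:basis}
Let $\cZ \subseteq \symm_n$ be fixed-point closed. Over any field, the monomials $\bb(w)$ for $w \in \cZ$ descend to a basis of $\RRR(\cZ)$. Consequently
\[
\Hilb(\RRR(\cZ);q) = \sum_{w \in \cZ} q^{n - \lis(\Psi(w))}.
\]
In particular, Conjecture~\ref{conj:basis} is true.
\end{theorem}

\begin{proof}
Fix $k$ and let $\cZ_k := \{w \in \cZ : \lis(\Psi(w)) = k\}$. By Lemma~\ref{lem:support}, for $w \in \cZ_k$ the functional $\eta_w$ is defined on $\F[\cZ]$ and annihilates $F_{n-k-1}\F[\cZ]$. It therefore induces a functional on $\RRR(\cZ)_{n-k}$.

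List $\cZ_k$ in weakly increasing order of keys. By Lemma~\ref{lem:triangular}, the matrix $(\eta_w(\bb(w')))_{w,w' \in \cZ_k}$ is triangular with diagonal entries $\pm 1$. So the $\bb(w')$ for $w' \in \cZ_k$ are linearly independent in $\RRR(\cZ)_{n-k}$. Taking all $k$ together gives $|\cZ| = \dim \RRR(\cZ)$ independent elements.
\end{proof}

For $\DDD_4$, the basis consists of $1$, the variables $x_{1,3}, x_{1,4}, x_{3,4}, x_{4,2}, x_{4,3}$, and the products $x_{1,3}x_{2,4}$, $x_{1,4}x_{2,3}$, $x_{1,4}x_{3,2}$.

\subsection{Ideal generators}
A second family of monomials is better suited to finding defining ideals. Let $\Phi$ be a reading. For each $w \in \symm_n$, choose a longest increasing subsequence of $\Phi(w)$, let $A(w)$ be its set of letters, and put
\[
\mm(w) := \prod_{a \notin A(w)} x_{w(a),a}.
\]

\begin{lemma}
\label{lem:m-basis}
Let $\cZ \subseteq \symm_n$, and suppose that $\mm(w)$ vanishes on $\cZ$ for every $w \notin \cZ$. Then
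\[
\gr \II(\cZ) = I_n + (\mm(w) : w \notin \cZ) \quad \text{and} \quad \Hilb(\RRR(\cZ);q) = \sum_{w \in \cZ} q^{n - \lis(\Phi(w))}.
\]
\end{lemma}

\begin{proof}
The function $\mm(w)$ takes the value $1$ at $w$. Suppose it is also nonzero at some $v \neq w$, so that $v$ and $w$ agree outside $A(w)$. Let $p$ be the last position where $u = \Phi(w)$ and $u' = \Phi(v)$ differ. Since $\Phi$ is a reading, $v(u'_p) = w(u_p)$. Hence $v$ and $w$ differ at both $u_p$ and $u'_p$, and both letters lie in $A(w)$. The letter $u'_p$ precedes $u_p$ in $u$, so $u'_p < u_p$. Thus $u'$ is smaller than $u$ in the lexicographic order read from the right.

It follows that the $\mm(w)$ for $w \in \symm_n$ are linearly independent functions. By Theorem~\ref{thm:rhoades}, the number of them of degree at most $d$ is $\dim F_d$, so these form a basis of $F_d$. The $n! - |\cZ|$ functions $\mm(w)$ with $w \notin \cZ$ lie in $N(\cZ)$, so they form a basis of $N(\cZ)$. Therefore $N(\cZ) \cap F_d$ is spanned by the $\mm(w)$ with $w \notin \cZ$ of degree at most $d$. Both claims now follow from \eqref{eq:ideal-image}.
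\end{proof}

Our first application extends an observation in \cite[Lemma 4.4]{LLR}, that deleting a fixed point from $\Psi(w)$ preserves $\lis$.

\begin{theorem}
\label{thm:fixed-presentation}
Let $\cZ \subseteq \symm_n$ be fixed-point closed. Over any field,
\[
\gr \II(\cZ) = I_n + \Big( \prod_{i \in E} x_{i,i} \ : \ E \subseteq [n] \text{ is fixed pointwise by no element of } \cZ \Big).
\]
In particular, $\gr \II(\DDD_n) = I_n + (x_{1,1},\dots,x_{n,n})$ for $n \geq 2$.
\end{theorem}

\begin{proof}
The displayed products vanish on $\cZ$. By Lemma~\ref{lem:m-basis} with $\Phi = \Psi$, it suffices to choose $A(w)$ for each $w \notin \cZ$ so that one of these products divides $\mm(w)$. If $w$ is the identity, take $E = [n] \setminus A(w)$. This set has $n-1$ elements, so only the identity fixes it pointwise.

Otherwise $\Psi(w)$ is not decreasing, and a longest increasing subsequence $a_1 < \cdots < a_k$ has $k \geq 2$. The letters $a_2,\dots,a_k$ are not left-to-right minima. Replace $a_1$ by the minimum of the cycle containing $a_2$. The result is a longest increasing subsequence containing no fixed point of $w$. With this choice of $A(w)$, we may take $E = \Fix(w)$. No element of $\cZ$ fixes $E$ pointwise, because $\cZ$ is fixed-point closed and $w \notin \cZ$.
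\end{proof}

A {\em corner} is a rectangle of the form $\{(i,j) : i \leq s, \ j \geq t\}$ or $\{(i,j) : i \geq s, \ j \leq t\}$. A {\em Ferrers board} is a board that becomes a union of corners of the first kind after permuting rows and columns. Allowing both kinds gives the complements of skew shapes. The validity of Conjecture~\ref{conj:board} for a board is unaffected by permuting rows and columns.

\begin{theorem}
\label{thm:corner}
Let $\BBB$ be a union of corners. Over any field, $\gr \II(\symm_n(\BBB)) = J_\BBB$ and
\[
\Hilb(\RRR(\symm_n(\BBB));q) = \sum_{w \in \symm_n(\BBB)} q^{n - \lis(w)}.
\]
\end{theorem}

\begin{proof}
Use the reading $\Phi(w) = w^{-1}$, so that $A(w) = \{a_1 < \cdots < a_k\}$ satisfies $w(a_1) < \cdots < w(a_k)$. Suppose $w$ has a one in a corner $Q \subseteq \BBB$, and let $v$ agree with $w$ outside $A(w)$. By Lemma~\ref{lem:m-basis}, it is enough to show that $v$ has a one in $Q$.

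This is clear unless the one of $w$ is in a cell $(w(a_p),a_p)$. If $Q$ is of the first kind, it then contains $\{w(a_1),\dots,w(a_p)\} \times \{a_p,\dots,a_k\}$. The side lengths of this rectangle add up to $k+1$, so every bijection $A(w) \to w(A(w))$ meets it. Corners of the second kind are handled by symmetry.
\end{proof}

\section{Arbitrary boards}
\label{sec:Boards}

Throughout this section $\F$ has characteristic zero.

\subsection{Functions and tensors}
For $k \geq 1$, take $V$, $G$, and $M$ as in Section~\ref{sec:Background}, and define
\[
\theta_k : \F[\symm_n] \to M^G, \qquad \theta_k(f) := \sum_{w \in \symm_n} \sign(w) \, f(w) \, \omega_w.
\]
The next lemma is a form of the second fundamental theorem of invariant theory.

\begin{lemma}
\label{lem:kernel}
The kernel of $\theta_k$ is $F_{n-k-1}$.
\end{lemma}

\begin{proof}
The coordinates of $\theta_k(f)$ in the standard basis of $M$ are the numbers $\epsilon_{\rho,\kappa}(f)$ for $\rho,\kappa : [n] \to [k]$. So $F_{n-k-1} \subseteq \ker \theta_k$ by Lemma~\ref{lem:coloring}. Now let $f \in F_d \setminus F_{d-1}$ with $d \geq n-k$. The proof of Theorem~\ref{thm:basis} for $\cZ = \symm_n$ shows that $\eta_w(f) \neq 0$ for some $w$ with $n-d \leq k$ piles. Hence $\theta_k(f) \neq 0$.
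\end{proof}

Let $\cR$ be a rook placement of size $j$. Let $W_\cR \subseteq \F[\symm_n]$ consist of the functions supported on the extensions of $\cR$. Let $M_\cR \subseteq M$ be the tensor product of $\omega_\cR$ with all factors of $M$ that belong to unused rows and columns. Deleting the rows and columns of $\cR$ identifies $W_\cR$ with $\F[\symm_{n-j}]$. Up to one overall sign, the restriction of $\theta_k$ to $W_\cR$ is $\omega_\cR$ tensored with the map $\theta_k$ for $\symm_{n-j}$. So (T2) and Lemma~\ref{lem:kernel} give
\begin{equation}
\label{eq:W-R}
\theta_k(W_\cR) = M_\cR^G \quad \text{and} \quad W_\cR \cap \ker \theta_k = x_\cR \cdot F_{n-j-k-1}\F[\symm_{n-j}],
\end{equation}
where polynomials on $\symm_{n-j}$ are written in the variables of the unused rows and columns. We write $\RRR(\symm_{n-j})^{(\cR)}$ for the copy of $\RRR(\symm_{n-j})$ in these variables.

\subsection{Laplacians and resolutions}
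Fix a nonempty board $\BBB$ and a total order on its cells. In the exterior algebra on symbols $\ee_\alpha$ for $\alpha \in \BBB$, put $\ee_\cR := \ee_{\alpha_1} \wedge \cdots \wedge \ee_{\alpha_j}$ for each rook placement $\cR = \{\alpha_1 < \cdots < \alpha_j\} \subseteq \BBB$. We define complexes $W_\bullet$ and $M_\bullet$ by
\[
W_j := \bigoplus_{\cR \subseteq \BBB, \, |\cR| = j} W_\cR \cdot \ee_\cR, \qquad
M_j := \bigoplus_{\cR \subseteq \BBB, \, |\cR| = j} M_\cR \cdot \ee_\cR,
\]
with differential
\[
\partial(f \cdot \ee_\cR) := \sum_{s=1}^j (-1)^{s-1} f \cdot \ee_{\cR - \alpha_s}.
\]
The complex $M_\bullet$ depends on $k$. For each $d$ we also define a complex $K^d_\bullet$ by
\[
K^d_j := \bigoplus_{\cR \subseteq \BBB, \, |\cR| = j} \RRR(\symm_{n-j})^{(\cR)}_{d-j} \cdot \ee_\cR, \qquad
\partial(f \cdot \ee_\cR) := \sum_{s=1}^j (-1)^{s-1} x_{\alpha_s} f \cdot \ee_{\cR - \alpha_s}.
\]
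For the diagonal board, these are the maps of the resolution in \cite{LLR}, apart from the top map there.

Put $W^k_\bullet := W_\bullet \cap \ker \theta_k$. By \eqref{eq:W-R} we have isomorphisms of complexes
\begin{equation}
\label{eq:quotients}
W_\bullet/W^k_\bullet \cong M_\bullet^G \quad \text{and} \quad W^k_\bullet/W^{k+1}_\bullet \cong K^{n-k-1}_\bullet.
\end{equation}
Since $I_n$ contains the product of $x_\alpha$ with each variable in its row or column, we also have
\begin{equation}
\label{eq:H0}
H_0(K^d_\bullet) = (S/I_\BBB)_d.
\end{equation}
Call $k \geq 1$ {\em good} for $\BBB$ if $H_j(M^G_\bullet) = 0$ for all $j \geq 1$ when $\dim V = k$.

\begin{lemma}
\label{lem:good}
If $k$ and $k+1$ are good and $d = n-k-1$, then $K^d_\bullet$ is a resolution of $\RRR(\symm_n(\BBB))_d$.
\end{lemma}

\begin{proof}
The complex $W_\bullet$ is a direct sum over $w \in \symm_n$. The summand for $w$ is the augmented chain complex of the simplex whose vertices are the ones of $w$ lying in $\BBB$. This summand is exact unless $w \in \symm_n(\BBB)$. So $W_\bullet$ is a resolution of $\F[\symm_n(\BBB)]$.

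Since $k$ is good, the long exact sequence of the first quotient in \eqref{eq:quotients} shows that $W^k_\bullet$ is exact in positive degrees and that $H_0(W^k_\bullet)$ injects into $\F[\symm_n(\BBB)]$. The image is $F_d\F[\symm_n(\BBB)]$, because $W^k_0 = F_d$. In the same way, $W^{k+1}_\bullet$ resolves the subspace $F_{d-1}\F[\symm_n(\BBB)]$. The long exact sequence of the second quotient in \eqref{eq:quotients} finishes the proof.
\end{proof}

\begin{lemma}
\label{lem:laplacian}
Every $k \geq h(\BBB)$ is good for $\BBB$.
\end{lemma}

\begin{proof}
By (T1), it suffices to show that $M_\bullet$ is exact in positive degrees. This complex is defined over $\QQ$, so we may take $\F = \QQ$. The space $M_\cR$ has a basis indexed by the $k$-colorings of the rows and columns unused by $\cR$. Give $M_j$ the inner product for which the union of these bases is orthonormal.

If $\cQ \sqcup \alpha \subseteq \BBB$ is a rook placement, write $\iota_\alpha : M_{\cQ \cup \alpha} \to M_\cQ$ for the inclusion. It sends a coloring to the sum of its $k$ extensions in which the row and column of $\alpha$ have equal colors. The adjoint $\iota_\alpha^*$ forgets these two colors if they are equal, and gives zero if they are not. From this description we read off three relations.
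\begin{enumerate}
\item We have $\iota_\alpha^* \iota_\alpha = k$.
\item If $\alpha$ and $\beta$ share no row or column, then $\iota_\beta^* \iota_\alpha = \iota_\alpha \iota_\beta^*$.
\item If $\alpha \neq \beta$ share a row or column, then $\iota_\beta^* \iota_\alpha$ is an isometry. For example, if $\alpha = (i,c)$ and $\beta = (i,c')$, this map moves the color of column $c'$ to column $c$.
\end{enumerate}

Let $j \geq 1$ and $z \in M_j$. For $|\cQ| = j-1$, let $z_{\alpha,\cQ} \in M_{\cQ \cup \alpha}$ be the coefficient of $\ee_\alpha \wedge \ee_\cQ$ in $z$. Then $\sum_{\alpha,\cQ} \|z_{\alpha,\cQ}\|^2 = j \|z\|^2$ and
\begin{equation}
\label{eq:down}
\|\partial z\|^2 = \sum_\cQ \sum_{\alpha,\beta} \langle \iota_\alpha z_{\alpha,\cQ}, \, \iota_\beta z_{\beta,\cQ} \rangle.
\end{equation}
The adjoint differential is $\partial^*(f \cdot \ee_\cR) = \sum_\beta \iota_\beta^* f \cdot \ee_\beta \wedge \ee_\cR$, summed over the cells $\beta \in \BBB$ that can be added to $\cR$. Expand $\|\partial^* z\|^2$ and discard the square terms, which are nonnegative. Since $\ee_\alpha$ and $\ee_\beta$ anticommute, we obtain
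\begin{equation}
\label{eq:up}
\|\partial^* z\|^2 \geq - \sum_\cQ \sum_{\alpha,\beta} \langle \iota_\beta^* z_{\alpha,\cQ}, \, \iota_\alpha^* z_{\beta,\cQ} \rangle,
\end{equation}
where now $\alpha$ and $\beta$ share no row or column.

By (2), the right side of \eqref{eq:up} cancels the corresponding terms of \eqref{eq:down}. By (1), the terms of \eqref{eq:down} with $\alpha = \beta$ add up to $jk\|z\|^2$. By (3), each remaining term is at least $-\frac{1}{2}(\|z_{\alpha,\cQ}\|^2 + \|z_{\beta,\cQ}\|^2)$. A cell of $\BBB$ shares a row or column with at most $h(\BBB) - 1$ others, so
\[
\|\partial z\|^2 + \|\partial^* z\|^2 \geq j \, (k - h(\BBB) + 1) \, \|z\|^2.
\]
A cycle $z$ orthogonal to all boundaries has $\partial z = 0$ and $\partial^* z = 0$, and is therefore zero. Hence $H_j(M_\bullet) = 0$.
\end{proof}

\begin{theorem}
\label{thm:resolution}
Let $\BBB \subseteq [n] \times [n]$ be any nonempty board and let $0 \leq d < n - h(\BBB)$. The sequence
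\[
\cdots \to K^d_2 \to K^d_1 \to K^d_0 \to \RRR(\symm_n(\BBB))_d \to 0
\]
is exact, and it is equivariant for the stabilizer of $\BBB$ in $\symm_n \times \symm_n$. The ideals $\gr \II(\symm_n(\BBB))$ and $I_\BBB$ agree in degree $d$, and \eqref{eq:rook-formula} holds.
\end{theorem}

\begin{proof}
Exactness follows from Lemmas~\ref{lem:good} and \ref{lem:laplacian}. The stabilizer permutes the variables $x_\alpha$ and the symbols $\ee_\alpha$, and this action commutes with all the maps. The statement about ideals follows from \eqref{eq:H0}. Finally, $\dim K^d_j = r_j(\BBB) \, a_{n-j,n-d}$ by Theorem~\ref{thm:rhoades}.
\end{proof}

For a rook placement, the theorem covers all $d \leq n-2$. The only other nonzero piece of $\RRR(\symm_n)$ is $\RRR(\symm_n)_{n-1}$, which is spanned by any one $x_\cR$ with $|\cR| = n-1$. So $S/I_\BBB$ vanishes in degree $n-1$ when $n \geq 2$, and we recover the presentation and the graded character found in \cite{LLR}. For larger $h(\BBB)$, the bound on $d$ cannot be relaxed.

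\begin{proposition}
\label{prop:sharp}
Let $2 \leq h \leq n$ and let $\BBB = \{1\} \times [h]$, so that $h(\BBB) = h$. Then $\gr \II(\symm_n(\BBB))$ and $I_\BBB$ differ in degree $n-h$.
\end{proposition}

\begin{proof}
The monomial $g := \prod_{j > h} x_{j,j}$ vanishes on $\symm_n(\BBB)$. Put $\rho(j) = \kappa(j) := \min(j,h)$. By Lemma~\ref{lem:coloring}, $\epsilon_{\rho,\kappa}$ induces a functional on $\RRR(\symm_n)_{n-h}$ with value $\pm 1$ on $g$. A rook placement of size $n-h$ that meets row $1$ violates condition (1) or (2) of that lemma, since column $1$ is the only column of color $1$. So this functional annihilates $(I_\BBB)_{n-h}$, and $g \notin I_\BBB$.
\end{proof}

\subsection{M\'enage permutations}
For $n \geq 3$, the {\em m\'enage board} consists of the cells $(j,j)$ and $(j+1,j)$, with indices taken modulo $n$. Its rook numbers are $\frac{2n}{2n-j}\binom{2n-j}{j}$. For this board we can also treat the degrees that Theorem~\ref{thm:resolution} omits. The result is a graded form of Touchard's formula \cite{Touchard}.

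\begin{theorem}
\label{thm:menage}
The m\'enage board $\BBB$ satisfies $\gr \II(\symm_n(\BBB)) = I_\BBB = J_\BBB$ and
\[
\Hilb(\RRR(\symm_n(\BBB));q) = \sum_{d=0}^{n-3} q^d \sum_{j=0}^{d} (-1)^j \frac{2n}{2n-j}\binom{2n-j}{j} a_{n-j,n-d}.
\]
\end{theorem}

\begin{proof}
We have $h(\BBB) = 3$, so every $k \geq 3$ is good. Let $k = 2$, and arrange the rows and columns around a circle so that the cells of $\BBB$ are the pairs of neighbors. Applying (T3) to the unused rows and columns shows that $M_\cR^G$ has a basis given by the noncrossing diagrams containing $\cR$. Therefore $M_\bullet^G$ is a direct sum over noncrossing diagrams of augmented chain complexes of simplices. Every noncrossing diagram joins some pair of neighbors, so each simplex is nonempty. Thus $W_\bullet/W^2_\bullet$ is exact in all degrees, including degree zero. In particular $2$ is good, and Lemma~\ref{lem:good} with \eqref{eq:H0} proves both claims in degrees $d \leq n-3$.

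It remains to show that $(S/I_\BBB)_{n-2} = 0$. The short exact sequence
\[
0 \to K^{n-2}_\bullet \to W_\bullet/W^2_\bullet \to W_\bullet/W^1_\bullet \to 0
\]
gives $(S/I_\BBB)_{n-2} \cong H_1(W_\bullet/W^1_\bullet)$. When $k = 1$, every $M_\cR$ equals $\F$. So this group is the reduced zeroth homology of the simplicial complex of rook placements in $\BBB$. The $1$-skeleton of that complex is the complement of a $2n$-cycle, which is connected for $n \geq 3$.
\end{proof}

For $n = 6$ the series is $1 + 13q + 43q^2 + 23q^3$, which refines the count of $80$ m\'enage permutations.

\subsection{Disjoint unions}
A union of boards is called a {\em disjoint union} if no row or column meets two of them. A board is {\em connected} if it is not a disjoint union of two nonempty boards. Rook placements are the disjoint unions of single cells.

\begin{theorem}
\label{thm:disjoint}
If $\BBB$ is the disjoint union of $\BBB_1,\dots,\BBB_m$, then
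\[
\gr \II(\symm_n(\BBB)) = \gr \II(\symm_n(\BBB_1)) + \cdots + \gr \II(\symm_n(\BBB_m)).
\]
In particular, Conjecture~\ref{conj:board} holds for every disjoint union of Ferrers boards.
\end{theorem}

\begin{proof}
By induction we may assume $m = 2$. Put $N_i := N(\symm_n(\BBB_i)) = \sum_{\alpha \in \BBB_i} W_{\{\alpha\}}$, so that $N(\symm_n(\BBB)) = N_1 + N_2$. By \eqref{eq:ideal-image}, it suffices to prove
\[
(N_1 + N_2) \cap F_d = (N_1 \cap F_d) + (N_2 \cap F_d).
\]
This is trivial for $d \geq n-1$, so let $k := n-d-1 \geq 1$.

Put $P_i := \sum_{\alpha \in \BBB_i} M_{\{\alpha\}}$. Write $M = X_1 \otimes X_2$, where $X_1$ collects the factors of the rows and columns that meet $\BBB_1$. Then $P_1 = X_1' \otimes X_2$ and $P_2 = X_1 \otimes X_2'$ for subspaces $X_i' \subseteq X_i$, and
\[
P_1 \cap P_2 = X_1' \otimes X_2' = \sum_{\alpha \in \BBB_1, \, \beta \in \BBB_2} M_{\{\alpha,\beta\}}.
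\]
By (T1) and \eqref{eq:W-R}, it follows that $(P_1 \cap P_2)^G = \theta_k(N_1 \cap N_2)$.

Suppose $f_1 + f_2 \in F_d$ with $f_i \in N_i$. By Lemma~\ref{lem:kernel} we have $\theta_k(f_1) = -\theta_k(f_2)$, and this tensor lies in $(P_1 \cap P_2)^G$. Choose $g \in N_1 \cap N_2$ with $\theta_k(g) = \theta_k(f_1)$. Then $f_1 - g \in N_1 \cap F_d$ and $f_2 + g \in N_2 \cap F_d$, as required.

The last statement follows from Theorem~\ref{thm:corner}, since $J_{\BBB_i} \subseteq J_\BBB$.
\end{proof}

For example, let $\BBB$ be a disjoint union of rectangles $A_s \times C_s$ with $|A_s| + |C_s| \leq n$. Block diagonal boards, which define derangements of multisets, are of this form. By Hall's theorem, a rook placement avoiding $A_s \times C_s$ extends to a permutation avoiding $A_s \times C_s$ exactly when at most $n - |A_s| - |C_s|$ of its cells have row outside $A_s$ and column outside $C_s$. Hence
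\[
\gr \II(\symm_n(\BBB)) = I_\BBB + \sum_s \, (x_{i,j} : i \notin A_s, \ j \notin C_s)^{\,n + 1 - |A_s| - |C_s|}.
\]

\subsection{Module structure}
The maps $\theta_k$ also describe $\RRR(\DDD_n)$ as an $\symm_n$-module under conjugation, without alternating sums. For the stable case of large $k$, compare \cite{BD, Manivel}.

\begin{proposition}
\label{prop:sl}
For $k \geq 1$ there is an isomorphism of $\symm_n$-modules
\[
\bigoplus_{d \geq n-k} \RRR(\DDD_n)_d \cong \big(\mathfrak{sl}_k^{\otimes n}\big)^{GL_k},
\]
where $\symm_n$ acts on the right side by permuting tensor factors.
\end{proposition}

\begin{proof}
The left side is isomorphic to $\F[\symm_n]/(F_{n-k-1} + N(\DDD_n))$. The map $\theta_k$ intertwines conjugation with the permutation of the factors of $M = (V \otimes V^*)^{\otimes n}$. By Lemma~\ref{lem:kernel}, (T1), and \eqref{eq:W-R}, it identifies this quotient with the invariants of $M/\sum_i M_{\{(i,i)\}} \cong \mathfrak{sl}_k^{\otimes n}$.
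\end{proof}

\section{A counterexample}
\label{sec:Counterexample}

Let $n = 16$. Label the columns by the pairs $(s,t) \in [4] \times [4]$, and label the rows by symbols $a_s, a'_s, b_t, b'_t$ for $s,t \in [4]$. In column $(s,t)$, allow the four rows $a_s, a'_s, b_t, b'_t$. Let $\BBB$ consist of all other cells, and put $\cZ := \symm_{16}(\BBB)$. Define linear forms
\[
y_{s,t} := x_{a_s,(s,t)} + x_{a'_s,(s,t)} \qquad (s,t \in [4])
\]
and let $Y := (y_{s,t})_{1 \leq s,t \leq 3}$. In this section the characteristic of $\F$ is not $2$ or $3$.

\begin{lemma}
\label{lem:det}
The cubic $\det Y$ lies in $\gr \II(\cZ)$.
\end{lemma}

\begin{proof}
At a point of $\cZ$, the $4 \times 4$ matrix $y = (y_{s,t})$ has entries in $\{0,1\}$ and all its row and column sums equal $2$. The bipartite graph of $y$ is an $8$-cycle or a pair of $4$-cycles. So it has a cycle through an even number of rows, and the alternating sum of these rows of $y$ is zero. Hence $\det y = 0$.

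Add the first three rows of $y$ to the last row, and then do the same with the columns. Writing $\mathbf{1}$ for the column vector of three ones, we get
\[
0 = \det \begin{pmatrix} Y & 2 \cdot \mathbf{1} \\ 2 \cdot \mathbf{1}^{\mathsf T} & 8 \end{pmatrix} = 8 \det Y - 4 \cdot \mathbf{1}^{\mathsf T} \mathrm{adj}(Y) \, \mathbf{1}.
\]
Thus $\det Y$ agrees on $\cZ$ with a quadratic polynomial.
\end{proof}

Call a rook placement {\em special} if it has three cells, lying in columns $(s_\ell,t_\ell)$ for $\ell = 1,2,3$, where the $s_\ell$ are distinct, the $t_\ell$ are distinct, and the cell in column $(s_\ell,t_\ell)$ lies in row $a_{s_\ell}$ or row $b_{t_\ell}$.

\begin{lemma}
\label{lem:special}
If $\cR$ is special, then $x_\cR \notin \gr \II(\cZ)$.
\end{lemma}

\begin{proof}
By symmetry we may assume $s_\ell = t_\ell = \ell$. Partition the columns into the blocks
\[
Q_1 = \{1,2\} \times \{1,3\}, \quad Q_2 = \{1,2\} \times \{2,4\}, \quad Q_3 = \{3,4\} \times \{1,3\}, \quad Q_4 = \{3,4\} \times \{2,4\},
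\]
so that $(\ell,\ell) \in Q_\ell$. Assign row $a_s$ to $Q_s$, and assign row $a'_s$ to the other block in which $s$ occurs as a first coordinate. Assign $b_t$ and $b'_t$ in the same way using second coordinates.

Each block receives four rows. The allowed cells in its rows and columns form an $8$-cycle, which has two perfect matchings. Choosing one matching for each block gives a subset of $\cZ$ parametrized by $(e_1,e_2,e_3,e_4) \in \{0,1\}^4$. On this cube, every variable restricts to $0$, $e_\ell$, or $1 - e_\ell$ for some $\ell$. The monomial $x_\cR$ restricts to a product of three such factors, one for each of $\ell = 1,2,3$. This product is not a function of degree at most $2$ on the cube, so $x_\cR \notin F_2\F[\cZ]$.
\end{proof}

\begin{theorem}
\label{thm:counterexample}
The cubic $\det Y \in \gr \II(\cZ)$ does not lie in the ideal generated by $I_{16}$ and all monomials of $\gr \II(\cZ)$. In particular $\gr \II(\cZ) \neq J_\BBB$, and Conjecture~\ref{conj:board} is false.
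\end{theorem}

\begin{proof}
Take new variables $\xi_{i,j}$, and let $S$ act on polynomials in them by $x_{i,j} \mapsto \partial/\partial \xi_{i,j}$. Put $z_{s,t} := \xi_{a_s,(s,t)} - \xi_{b_t,(s,t)}$ and
\[
f := \det \big( z_{s,t} - z_{s,4} - z_{4,t} + z_{4,4} \big)_{1 \leq s,t \leq 3}.
\]
Let $\mathbf{J}$ be the $4 \times 4$ matrix of ones. Subtracting the last row and column from the others shows that $f$ is the coefficient of $c$ in $\det(z + c\,\mathbf{J})$. So $f$ is the sum of the sixteen cofactors of the matrix $z = (z_{s,t})$. Consequently, every monomial of $f$ in the variables $\xi_{i,j}$ is indexed by a special rook placement.

It follows that $f$ is annihilated by the quadratic generators of $I_{16}$. By Lemma~\ref{lem:special}, it is also annihilated by every cubic monomial in $\gr \II(\cZ)$. Now consider the linear generators of $I_{16}$. The column sums, and the sums of rows $a'_s$ and $b'_t$, annihilate every $z_{s,t}$. The sums of rows $a_s$ and $b_t$ act on polynomials in $z$ as $\sum_t \partial/\partial z_{s,t}$ and $-\sum_s \partial/\partial z_{s,t}$. These operators annihilate $f$, because $f$ is unchanged when a constant is added to a row or column of $z$.

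So every cubic in the ideal of the statement annihilates $f$. On the other hand, $y_{s,t}$ acts on polynomials in $z$ as $\partial/\partial z_{s,t}$. The only cofactor of $z$ that survives the action of $\det Y$ is $\det(z_{s,t})_{1 \leq s,t \leq 3}$. Therefore $(\det Y) \cdot f = 6 \neq 0$.
\end{proof}

\section{Conclusion}
\label{sec:Conclusion}

We have not found explicit generators of $\gr \II(\symm_n(\BBB))$ for every board, as requested in \cite[Problem 4.3]{LLR}. In characteristic zero, Theorems~\ref{thm:resolution} and \ref{thm:disjoint} reduce that problem to connected boards and to degrees at least $n - h(\BBB)$. Theorem~\ref{thm:counterexample} shows that a general answer must add more than monomials to $I_n$. We make no claim that our example is the smallest.

\begin{problem}
Characterize the boards with $\gr \II(\symm_n(\BBB)) = J_\BBB$. Do these two ideals agree in degree $2$ for every board?
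\end{problem}

A combinatorial rule for the irreducible multiplicities in $\RRR(\DDD_n)_d$ also remains open. By Proposition~\ref{prop:sl}, such a rule would count the $GL_k$-invariants in every Schur functor of $\mathfrak{sl}_k$.

\begin{thebibliography}{99}

\bibitem{BR} J. Baik and E. M. Rains. Algebraic aspects of increasing subsequences. {\em Duke Math. J.} {\bf 109} (2001), 1--65.

\bibitem{BD} G. Benkart and S. Doty. Derangements and tensor powers of adjoint modules for $\mathfrak{sl}_n$. {\tt arXiv:math/0108106}.

\bibitem{BDM} C. Bowman, S. Doty, and S. Martin. Canonical bases and new applications of increasing and decreasing subsequences to invariant theory. {\tt arXiv:2206.12001}.

\bibitem{FH} J. Friedman and P. Hanlon. On the Betti numbers of chessboard complexes. {\em J. Algebraic Combin.} {\bf 8} (1998), 193--203.

\bibitem{Garland} H. Garland. $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups. {\em Ann. of Math.} {\bf 97} (1973), 375--423.

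\bibitem{Goncharov} Y. Goncharov. Traceless projection of mixed tensor products, and walled Brauer algebras. {\tt arXiv:2511.00303}.

\bibitem{GW} R. Goodman and N. R. Wallach. {\em Symmetry, Representations, and Invariants}. Graduate Texts in Mathematics 255, Springer, 2009.

\bibitem{Hammersley} J. M. Hammersley. A few seedlings of research. In {\em Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol. 1, University of California Press, 1972, 345--394.

\bibitem{Khoroshkin} A. Khoroshkin. Commutative bishuffle algebras and pattern avoidance. {\tt arXiv:2611.29782}.

\bibitem{LLR} Y. Li, J. Liu, and B. Rhoades. Derangement permutation matrices and orbit harmonics. {\tt arXiv:2607.28157}.

\bibitem{Manivel} L. Manivel. On rectangular Kronecker coefficients. {\tt arXiv:0907.3351}.

\bibitem{RSS} K. N. Raghavan, P. Samuel, and K. V. Subrahmanyam. RSK bases and Kazhdan--Lusztig cells. {\tt arXiv:0902.2842}.

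\bibitem{Rhoades} B. Rhoades. Increasing subsequences, matrix loci, and Viennot shadows. {\em Forum Math. Sigma} {\bf 12} (2024), e97.

\bibitem{RTW} G. Rumer, E. Teller, and H. Weyl. Eine f\"ur die Valenztheorie geeignete Basis der bin\"aren Vektorinvarianten. {\em Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl.} (1932), 499--504.

\bibitem{Touchard} J. Touchard. Sur un probl\`eme de permutations. {\em C. R. Acad. Sci. Paris} {\bf 198} (1934), 631--633.

\end{thebibliography}

\end{document}
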